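# Discrete transport and the dimension of the integer lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a curvature-dimension inequality for the transport of integer-valued random vectors. Along the canonical geodesic between two stochastically ordered laws on $\mathbb Z^d$, the exponential of the entropy is a product of $d$ concave functions of time. Hence $e^{H/d}$ is concave, exactly as in McCann's theory on $\mathbb R^d$, whose inequality we recover as a limit. For arbitrary laws on an abelian Cayley graph with $d$ generators, the same holds with dimension $3d/2$, and on $\mathbb Z^d$ some loss is then unavoidable. The proofs rest on a discrete Bochner inequality.

## 1. Introduction

The behaviour of entropy under optimal transport records both the curvature and the dimension of a space. On $\mathbb R^d$, the work of McCann [15] shows that the differential entropy $h$ is concave along quadratic Wasserstein geodesics, and moreover that $e^{h/d}$ is concave. The first statement expresses nonnegative curvature. The second is the curvature-dimension condition $\mathrm{CD}(0,d)$ of Lott, Sturm and Villani [14, 20], in the entropic form of Erbar, Kuwada and Sturm [2]. It is the second statement that gives the dimensional Brunn–Minkowski inequality and controls volume growth.

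Hillion and Johnson [9] proposed a theory of this kind for integer-valued random variables, based on a discrete transport equation. They used it to prove the monotone case of the Shepp–Olkin conjecture. They later proved the full conjecture [10], where they single out the discrete analogue of the curvature theory as an important open problem. (The Rényi and Tsallis versions of the conjecture were recently settled by Wang [21].) This paper concerns the dimensional part of that problem.

**Question 1.1.** Is $e^{H/N}$ concave along geodesics of probability measures on $\mathbb Z^d$ for some finite $N$? Can one take $N=d$?

Three lines of earlier work bear on this question.

First, entropy itself is known to be concave along suitable discrete paths. Binomial interpolations were studied by Gozlan, Roberto, Samson and Tetali [4]. Léonard [12] and Hillion [7] constructed a canonical choice among them. Hillion [8] and Samson [18] proved concavity along it on $\mathbb Z^d$, and Rapaport and Samson [16] gave local criteria on other graphs. These results, like the theorem of Erbar and Maas [3] for their Benamou–Brenier metric, correspond to $N=\infty$.

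Second, there are finite-dimensional conditions stated through the graph Laplacian [1, 11, 13]. They overestimate the dimension. For example, the Bakry–Émery condition assigns dimension $2d$ to $\mathbb Z^d$.

Third, there are Brunn–Minkowski inequalities for lattice sets, obtained by rounding or by adding a cube; see [5, 6]. They do not describe entropy along a path of measures.

As far as we know, no finite $N$ was previously available along the canonical geodesics.

Throughout, $G$ is an abelian group generated by nonzero elements $s_1,\dots,s_d$, where the sets $\{s_i,-s_i\}$ are disjoint. An edge $\{x,x\pm s_i\}$ of the Cayley graph has *type* $i$. We write $|x-y|$ for the graph distance and $n(x,y)$ for the number of shortest paths from $x$ to $y$, and we set
$$K(x,y)=\frac{n(x,y)}{|x-y|!}.$$
On $\mathbb Z^d$ we use the standard generators, so that $K(x,y)=\prod_i 1/|x_i-y_i|!$. Mass functions have finite support, and $H(f)=-\sum f\log f$.

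**Definition 1.2** ([7, 12]). Among the couplings of $\mu_0$ and $\mu_1$ that minimize $\mathbb E|X-Y|$, the *canonical coupling* is the unique minimizer $\pi$ of $\sum\pi\log(\pi/K)$. Given $(X,Y)\sim\pi$, choose a shortest path from $X$ to $Y$ uniformly, and let $Z_t$ be the point reached after $\mathrm{Bin}(|X-Y|,t)$ steps. The laws $f_t$ of $Z_t$, for $0\le t\le1$, form the *geodesic* from $\mu_0$ to $\mu_1$.

On $\mathbb Z^d$ this says that $Z_t=X+T_t(Y-X)$, where $T_t$ denotes Rényi thinning, applied independently to each coordinate and preserving its sign.

The paper is arranged as follows. Section 2 recalls the continuous calculation that we imitate. In Section 3 we orient the edges used by the geodesic and give each arrow $x\to y$ a flux $g(x,y)>0$ satisfying a transport equation. We define the *velocity* by dividing the flux by the logarithmic mean of the masses:
$$w(x,y)=g(x,y)\,\frac{\log f(x)-\log f(y)}{f(x)-f(y)},\tag{1}$$
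read as $g(x,y)/f(x)$ when $f(x)=f(y)$. The logarithmic mean is familiar from [3].

For a function $a$ on arrows, $\operatorname{div}_i a(z)$ is the sum of $a$ over the type $i$ arrows leaving $z$, minus the sum over those entering $z$. We call $z$ a *turning point of type $i$* if two type $i$ arrows leave it, or two enter it. Put $c_i(z)=3/2$ at such points and $c_i(z)=1$ elsewhere. In Section 4 we prove the following.

**Theorem 1.3** (Discrete Bochner inequality). *Along any geodesic, for $0<t<1$,*
$$\frac{d}{dt}H(f_t)=\sum_{i=1}^dR_i(t),\qquad\text{where}\quad R_i=\sum_z f(z)\operatorname{div}_iw(z),$$
*and for each $i$,*
$$-R_i'\ \ge\ \sum_z\frac{f(z)}{c_i(z)}\bigl(\operatorname{div}_iw(z)\bigr)^2 .\tag{2}$$

In Section 5 we deduce a finite dimension for all the graphs under consideration.

**Theorem 1.4.** *Along any geodesic on $G$, the function $t\mapsto e^{H(f_t)/N}$ is concave on $[0,1]$ for $N=3d/2$.*

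Write $\mu_0\preceq\mu_1$ if these laws on $\mathbb Z^d$ have a coupling with $X\le Y$ coordinatewise. This is the stochastically ordered regime considered in [9] for $d=1$. Any pair can be put in this position by translating $\mu_1$, which does not change its entropy. Our main result is that the dimension is then exact.

**Theorem 1.5** (Exact dimension of the lattice). *Let $\mu_0\preceq\mu_1$ on $\mathbb Z^d$. There are positive concave functions $J_1,\dots,J_d$ on $(0,1)$ such that*
$$e^{H(f_t)}=J_1(t)\cdots J_d(t).$$
*Consequently $e^{H(f_t)/d}$ is concave on $[0,1]$. In particular, under the canonical coupling,*
$$e^{H(X+T_t(Y-X))/d}\ \ge\ (1-t)\,e^{H(X)/d}+t\,e^{H(Y)/d}.$$

No log-concavity or other regularity of the measures is assumed. In Section 6 we show that Theorem 1.5 implies the Euclidean inequality, that $d$ cannot be lowered, and that the ordering cannot be dropped. We do not determine the best $N$ for unordered pairs on $\mathbb Z^d$, which lies in $(d,3d/2]$. Nor do we treat the formulation of $\mathrm{CD}(0,d)$ through Rényi entropies.

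## 2. The continuous model

This section is motivation only. Let smooth densities $f_t$ on $\mathbb R^d$ follow a Wasserstein geodesic, so that
$$\partial_tf+\operatorname{div}(fv)=0,\qquad \partial_tv+(v\cdot\nabla)v=0,$$
where $v$ is a gradient. Integration by parts gives
$$h'=\sum_i\int f\,\partial_iv_i,\qquad -h''=\sum_{i,j}\int f\,(\partial_iv_j)^2 .\tag{3}$$
For $d=1$ the second identity is Corollary 2.6 of [9].

Concavity of $h$ needs only the sign of the second expression. For the dimension one discards the terms with $i\ne j$ and compares each remaining term with the square of the corresponding term of $h'$. This gives $-h''\ge(h')^2/d$. Related inequalities are known for Euclidean Schrödinger bridges [17], including versions for each direction separately [19].

On a lattice, the flux along an edge can be divided by the mass at either end, so there are two obvious velocities. The second derivative of the entropy naturally involves both. The first derivative is a mean divergence for the intermediate velocity (1). The main task is to compare these three velocities without losing a constant.

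## 3. Geodesics on Cayley graphs

The first two lemmas are essentially contained in [7, 12]. We include short proofs.

### 3.1. The canonical coupling

Given a 1-Lipschitz function $\varphi:G\to\mathbb R$, call the pair $(x,y)$ *tight* if $\varphi(y)-\varphi(x)=|x-y|$.

**Lemma 3.1.** *A coupling $\pi$ is canonical if and only if*
$$\pi(x,y)=p(x)K(x,y)q(y)\,\mathbf 1\{(x,y)\text{ is tight}\}\tag{4}$$
*for some 1-Lipschitz $\varphi$ and some finitely supported $p,q\ge0$.*

*Proof.* Let $A$ and $B$ be the supports of the marginals. Let $\mathcal S$ be the set of pairs charged by at least one coupling that minimizes $\mathbb E|X-Y|$. By strict complementary slackness in linear programming, there are functions $\varphi_0$ on $A$ and $\varphi_1$ on $B$ with
$$\varphi_1(y)-\varphi_0(x)\le|x-y|,$$
and with equality exactly on $\mathcal S$. The minimizing couplings are exactly those supported on $\mathcal S$.

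Set $\varphi(z)=\min_{x\in A}\{\varphi_0(x)+|z-x|\}$, which is 1-Lipschitz. Every $y\in B$ occurs in a pair of $\mathcal S$, so $\varphi=\varphi_1$ on $B$. For $x\in A$, choose $y$ with $(x,y)\in\mathcal S$. Then
$$\varphi_0(x)\ge\varphi(x)\ge\varphi(y)-|x-y|=\varphi_0(x).$$
Thus $\mathcal S$ is the set of tight pairs in $A\times B$. The canonical coupling is positive on $\mathcal S$, because $u\log u$ has infinite slope at $0$. Lagrange multipliers for the marginal constraints now give (4).

Conversely, suppose that (4) holds. By duality $\pi$ minimizes $\mathbb E|X-Y|$, and every other minimizer $\pi'$ is supported on tight pairs of $A\times B$, where $\pi>0$. For such $\pi'$,
$$\sum\pi'\log(\pi'/K)=D(\pi'\|\pi)+\sum\mu_0\log p+\sum\mu_1\log q,$$
and this is least when $\pi'=\pi$. ∎

### 3.2. The transport equation

Fix a representation (4). Draw an arrow $x\to y$ when $x$ and $y$ are adjacent and $\varphi(y)=\varphi(x)+1$. There is a directed path from $x$ to $y$ exactly when $(x,y)$ is tight, and the directed paths are then all the shortest paths. Define
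$$P_t(z)=\sum_{x:\,(x,z)\text{ tight}}p(x)K(x,z)\,t^{|x-z|},\qquad Q_t(z)=\sum_{y:\,(z,y)\text{ tight}}(1-t)^{|z-y|}K(z,y)q(y).$$
For $0<t<1$, the set $V$ on which both are positive is finite and does not depend on $t$. From now on we keep only the vertices of $V$ and the arrows between them. A dot denotes a time derivative.

**Lemma 3.2.** *We have $f_t=P_tQ_t$, and on $V$,*
$$\dot P(z)=\sum_{x\to z}P(x),\qquad \dot Q(z)=-\sum_{z\to y}Q(y).\tag{5}$$
*Further, if $x\to x+s\to x+s+s'$ is a directed path in $V$, where $s,s'\in\{\pm s_1,\dots,\pm s_d\}$, then so is $x\to x+s'\to x+s+s'$.*

*Proof.* If $z$ lies on a shortest path from $x$ to $y$, then
$$\mathbb P(Z_t=z\mid X=x,Y=y)=\frac{K(x,z)K(z,y)}{K(x,y)}\,t^{|x-z|}(1-t)^{|z-y|}.$$
Multiplying by (4) and summing gives $f_t=P_tQ_t$.

Equations (5) follow by classifying directed paths by their last or first step. Vertices outside $V$ do not contribute. For instance, if $x\to z\in V$ and $P(x)>0$, then also $Q(x)>0$.

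For the final claim, $\varphi$ increases by $2$ from $x$ to $x+s+s'$, and $x+s'$ is adjacent to both. Hence $\varphi(x+s')=\varphi(x)+1$. A vertex on a directed path between points of $V$ belongs to $V$. ∎

For an arrow $x\to y$, define the flux $g(x,y)=P(x)Q(y)$. For a two-step path $x\to z\to y$, define
$$h(x,z,y)=P(x)Q(y)=\frac{g(x,z)\,g(z,y)}{f(z)}.\tag{6}$$
Then (5) gives
$$\dot f=-\sum_i\operatorname{div}_ig,\qquad \dot g(x,y)=\sum_{u\to x}h(u,x,y)-\sum_{y\to v}h(x,y,v).\tag{7}$$
These are graph versions of the first- and second-order transport equations of [9].

### 3.3. The choice of coupling

**Example 3.3.** The geodesic from $\delta_0$ to $\delta_n$ on $\mathbb Z$ is $\mathrm{Bin}(n,t)$. Theorem 1.5 shows that $e^{H(\mathrm{Bin}(n,t))}$ is concave in $t$. This strengthens the binomial case of the Shepp–Olkin theorem.

**Example 3.4.** The canonical coupling cannot be replaced by the monotone one, even for concavity of $H$. Let $X$ be uniform on $\{0,\dots,2L-1\}$, and let $Y$ be the least even integer greater than $X$. Away from the ends, $X+T_t(Y-X)$ has mass $a(t)/2L$ at odd points and $(2-a(t))/2L$ at even points, where
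$$a(t)=(1-t)(1+2t).$$
We have $a(0)=a(1/2)=1$ and $a(1/4)=9/8$. As $L\to\infty$, the entropy is therefore $\log(2L)+o(1)$ at $t=0$ and $t=1/2$, but is smaller by a positive constant at $t=1/4$.

## 4. A discrete Bochner inequality

For an arrow $x\to y$, write $\ell(x,y)=\log\bigl(f(x)/f(y)\bigr)$. By (7) and summation by parts,
$$\frac d{dt}H(f_t)=\sum_i\sum_z\operatorname{div}_ig(z)\log f(z)=\sum_i\ \sum_{x\to y\text{ of type }i}g(x,y)\,\ell(x,y).$$
By (1), $g(x,y)\ell(x,y)=w(x,y)\bigl(f(x)-f(y)\bigr)$. A second summation by parts shows that the $i$th inner sum is $R_i$. This proves the first assertion of Theorem 1.3.

Let $\mathcal P_{ij}$ be the set of directed two-step paths whose first arrow has type $i$ and whose second has type $j$. Differentiating $R_i=\sum g\ell$ by means of (7), we obtain $-R_i'=\sum_jI_{ij}$, where
$$I_{ij}=\sum_z\frac{\operatorname{div}_ig(z)\operatorname{div}_jg(z)}{f(z)}+\sum_{(x,z,y)\in\mathcal P_{ij}}h\,\ell(x,z)-\sum_{(x,z,y)\in\mathcal P_{ji}}h\,\ell(z,y).\tag{8}$$
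These terms play the role of the summands of $-h''$ in (3). We first show that the mixed terms can be discarded. This step is a version of the dimension-free arguments of [8, 18].

**Lemma 4.1.** *If $i\ne j$, then $I_{ij}\ge0$.*

*Proof.* By Lemma 3.2, exchanging the two steps is a bijection from $\mathcal P_{ij}$ to $\mathcal P_{ji}$. Call a matched pair $x\to z\to y$, $x\to z'\to y$ a *square*. Both paths have $h=P(x)Q(y)$. Set
$$a=\frac{Q(z)Q(z')}{Q(x)Q(y)},\qquad b=\frac{P(z)P(z')}{P(x)P(y)}.$$
The square contributes to the last two sums of (8) the amount
$$h\bigl(\ell(x,z)-\ell(z',y)\bigr)=-h\log(ab).$$

Now expand the first sum of (8) into products of two fluxes. The products of an entering and a leaving flux have negative sign, and by (6) they total $-2h$ per square. All other products are nonnegative. Among them are
$$\frac{g(x,z)g(x,z')}{f(x)}=ha\qquad\text{and}\qquad\frac{g(z,y)g(z',y)}{f(y)}=hb.$$
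No product is used twice, since either pair of arrows determines the square. Hence
$$I_{ij}\ge\sum_{\text{squares}}h\bigl[(a-1-\log a)+(b-1-\log b)\bigr]\ge0.\qquad∎$$

We next rewrite the diagonal term as an average of local quantities. Fix $i$. A vertex $z$ meets at most two arrows of type $i$. For such an arrow, with other endpoint $z'$ and flux $g$, put
$$\xi=\frac{g}{\sqrt{f(z)f(z')}},\qquad u=\frac12\log\frac{f(z)}{f(z')}.$$
The velocity (1) on this arrow is then
$$w=\xi\,\omega(u),\qquad\text{where}\quad\omega(u)=\frac u{\sinh u},\quad\omega(0)=1.$$
If $z$ meets a second arrow of type $i$, denote its parameters by $\xi'$ and $u'$, and put $\sigma=u+u'$.

**Lemma 4.2.** *We have $I_{ii}=\sum_zf(z)E(z)$, where $E(z)$ and $\operatorname{div}_iw(z)$ are as follows.*

| Type $i$ arrows at $z$ | $E(z)$ | $\operatorname{div}_iw(z)$, up to sign |
|---|---|---|
| none | $0$ | $0$ |
| one | $\xi^2$ | $\xi\omega(u)$ |
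| one entering, one leaving | $\xi^2+\xi'^2-2\xi\xi'(1+\sigma)e^{-\sigma}$ | $\xi\omega(u)-\xi'\omega(u')$ |
| two entering or two leaving | $\xi^2+\xi'^2+2\xi\xi'e^{-\sigma}$ | $\xi\omega(u)+\xi'\omega(u')$ |

*Proof.* The last column is immediate. By (8),
$$I_{ii}=\sum_z\frac{(\operatorname{div}_ig(z))^2}{f(z)}+\sum_{(x,z,y)\in\mathcal P_{ii}}h\log\frac{f(x)f(y)}{f(z)^2}.$$
Expand the squares. An arrow joining $z$ and $z'$ contributes
$$\frac{g^2}{f(z)}+\frac{g^2}{f(z')}=f(z')\xi^2+f(z)\xi^2.$$
We assign $f(z)\xi^2$ to $z$ and $f(z')\xi^2$ to $z'$. This exchanges the two terms between the endpoints.

Two arrows at $z$, with fluxes $g$ and $g'$, also give the cross term
$$\pm\frac{2gg'}{f(z)}=\pm2f(z)\,\xi\xi'e^{-\sigma}.$$
The sign is positive at a turning point and negative otherwise. In the negative case the two arrows form a path in $\mathcal P_{ii}$. By (6), this path has $h=f(z)\xi\xi'e^{-\sigma}$, and its logarithm equals $-2\sigma$. Adding the terms gives the table. ∎

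The next lemma is the key step.

**Lemma 4.3.** *At every vertex, $\bigl(\operatorname{div}_iw(z)\bigr)^2\le c_i(z)E(z)$.*

*Proof.* With at most one arrow this holds because $0<\omega\le1$. If one arrow enters and one leaves, Lemmas A.1 and A.2 of the Appendix give
$$\bigl(\xi\omega(u)-\xi'\omega(u')\bigr)^2\le\xi^2+\xi'^2-2\xi\xi'\omega(\sigma)\le\xi^2+\xi'^2-2\xi\xi'(1+\sigma)e^{-\sigma}.$$
At a turning point the same lemmas give
$$\begin{aligned}\bigl(\xi\omega(u)+\xi'\omega(u')\bigr)^2&\le\xi^2+\xi'^2+2\xi\xi'\omega(\sigma)\\&\le\xi^2+\xi'^2+\xi\xi'+3\xi\xi'e^{-\sigma}\ \le\ \tfrac32E(z),\end{aligned}$$
where the last step uses $\xi\xi'\le(\xi^2+\xi'^2)/2$. ∎

Lemma 4.1 gives $-R_i'\ge I_{ii}$, and Lemmas 4.2 and 4.3 then give (2). This completes the proof of Theorem 1.3.

## 5. Concavity of the exponential entropy

### 5.1. Proofs of Theorems 1.4 and 1.5

Let $\tau_i(t)$ be the $f_t$-mass of the turning points of type $i$. By Cauchy–Schwarz and (2),
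$$R_i^2\le\Bigl(\sum_zfc_i\Bigr)\Bigl(\sum_z\frac f{c_i}(\operatorname{div}_iw)^2\Bigr)\le\Bigl(1+\frac{\tau_i}2\Bigr)(-R_i').\tag{9}$$
Write $H=H(f_t)$. Summing over $i$ and applying Cauchy–Schwarz again,
$$-H''\ \ge\ \frac{(H')^2}{d+\frac12\sum_i\tau_i}.\tag{10}$$
The function $e^{H/N}$ is concave on $(0,1)$ exactly when $-H''\ge(H')^2/N$ there, and $H$ is continuous on $[0,1]$. Since $\tau_i\le1$, Theorem 1.4 follows.

Now let $\mu_0\preceq\mu_1$ on $\mathbb Z^d$. Every coupling satisfies
$$\mathbb E|X-Y|\ge\sum_i\mathbb E(Y_i-X_i),$$
with equality exactly when $X\le Y$. The right side depends only on the marginals, so the canonical coupling has $X\le Y$.

Every arrow $x\to y$ in $V$ has $P(x)Q(y)>0$. By (4), it therefore lies on a shortest path between the points of a pair charged by $\pi$. Hence every arrow increases a coordinate, and there are no turning points. Thus (9) reads $R_i'+R_i^2\le0$. Define
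$$J_i(t)=\exp\Bigl(\frac{H(f_{1/2})}d+\int_{1/2}^tR_i(s)\,ds\Bigr).$$
Then $J_i''=(R_i'+R_i^2)J_i\le0$ and $\prod_iJ_i=e^{H(f_t)}$. Concavity of $e^{H/d}$ follows from (10) with all $\tau_i=0$. This proves Theorem 1.5. ∎

### 5.2. Consequences

The first consequence is a monotone statement of Shepp–Olkin type for a random vector with arbitrary dependence between its coordinates. For $\alpha\in[0,1]^d$, let $T_\alpha$ thin the $i$th coordinate with parameter $\alpha_i$.

**Corollary 5.1.** *Let $W$ be any finitely supported random vector in $\mathbb Z_+^d$. If $\alpha_1,\dots,\alpha_d:[0,1]\to[0,1]$ are affine and nondecreasing, then $e^{H(T_{\alpha(t)}W)/d}$ is concave in $t$.*

*Proof.* By continuity, assume that $r_i=\alpha_i(0)/\alpha_i(1)$ lies in $(0,1)$. Let $Y=T_{\alpha(1)}W$ have law $\nu$, and let $X=T_rY$. Their joint law is
$$\nu(y)\prod_i\binom{y_i}{x_i}r_i^{x_i}(1-r_i)^{y_i-x_i}\,\mathbf 1\{0\le x\le y\}.$$
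This has the form (4) with $\varphi(z)=\sum_iz_i$, so it is canonical. In $X+T_t(Y-X)$, each unit of $Y_i$ is present independently with probability $r_i+t(1-r_i)=\alpha_i(t)/\alpha_i(1)$. The geodesic is therefore the law of $T_{\alpha(t)}W$, and Theorem 1.5 applies. ∎

The dual form of Theorem 1.5 is a Prékopa–Leindler inequality in which the weight $s$ may differ from the time $t$. The dimension-free theory gives the case $s=t$.

**Corollary 5.2.** *Let $A,B\subset\mathbb Z^d$ be finite and nonempty, with $x\le y$ for all $x\in A$ and $y\in B$. Let $0<s,t<1$. Suppose that real functions $F_0$ on $A$, $F_1$ on $B$ and $F$ on $\mathbb Z^d$ satisfy*
$$\mathbb E\,F\bigl(x+T_t(y-x)\bigr)\ge(1-s)F_0(x)+sF_1(y)\qquad\text{for all }x\in A,\ y\in B.$$
*Then*
$$\sum e^{F}\ \ge\ \Bigl(\frac{1-t}{1-s}\Bigr)^{d(1-s)}\Bigl(\frac ts\Bigr)^{ds}\Bigl(\sum_Ae^{F_0}\Bigr)^{1-s}\Bigl(\sum_Be^{F_1}\Bigr)^{s}.$$

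*Proof.* Take $\mu_k$ proportional to $e^{F_k}$. Theorem 1.5 and the weighted arithmetic–geometric mean inequality give
$$H(f_t)\ge(1-s)H(\mu_0)+sH(\mu_1)+d(1-s)\log\frac{1-t}{1-s}+ds\log\frac ts.$$
Add the hypothesis, averaged over the canonical coupling. Then use
$$\log\sum e^F\ge H(f_t)+\sum f_tF\qquad\text{and}\qquad\log\sum e^{F_k}=H(\mu_k)+\sum\mu_kF_k.\qquad∎$$

**Remark 5.3.** Definition 1.2 makes sense on any connected locally finite graph, and there concavity of $e^{H/N}$ along all geodesics implies volume doubling. To see this, transport the centre of a ball $B_{2r}$ to the uniform law on that ball. Concavity gives
$$H(f_{1/4})\ge\log|B_{2r}|-N\log4.$$
By Markov's inequality, $f_{1/4}$ gives mass at least $1/2$ to the concentric ball $B_r$, so
$$H(f_{1/4})\le\log2+\tfrac12\log|B_r|+\tfrac12\log|B_{2r}|.$$
Hence $|B_{2r}|\le4\cdot16^N|B_r|$, with no dependence on the degrees.

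## 6. Sharpness of the dimension

### 6.1. The Euclidean limit

The following known inequality is a limiting case of Theorem 1.5. Although geodesics were defined through the graph distance, it is the quadratic cost that appears in the limit.

**Proposition 6.1.** *Let $\rho_0,\rho_1$ be bounded, compactly supported densities on $\mathbb R^d$, and let $(\rho_t)$ be their quadratic Wasserstein geodesic. Then*
$$e^{h(\rho_t)/d}\ge(1-t)e^{h(\rho_0)/d}+te^{h(\rho_1)/d}.$$

*Proof.* Let $\nu_k$ be the law of $\lfloor LW_k\rfloor$, where $W_k\sim\rho_k$. Jensen's inequality gives $H(\nu_k)\ge h(\rho_k)+d\log L$. Put $M=\lceil L^{3/2}\rceil$, and let $(X,Y+M\mathbf 1)$ be the canonical coupling of $\nu_0$ with the translate of $\nu_1$ by $M\mathbf 1$.

For large $L$, all couplings of these two laws are ordered. The canonical one therefore minimizes
$$-H(X,Y)+\sum_i\mathbb E\log(M+Y_i-X_i)!$$
over all couplings. The entropy term is $O(\log L)$, and for $z=O(L)$,
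$$\log(M+z)!=\log M!+z\log M+\frac{z^2+z}{2M}+O(1).$$
The linear terms have expectations fixed by the marginals. Hence $L^{-2}\mathbb E\|Y-X\|_2^2$ is within $O(ML^{-2}\log L)=o(1)$ of its minimum. The optimal quadratic coupling of $\rho_0$ and $\rho_1$ is unique by Brenier's theorem, so $(X,Y)/L$ converges to it in law.

Let $U$ be independent and uniform on $[0,1]^d$. The variable $(Z_t+U-tM\mathbf 1)/L$ has differential entropy $H(f_t)-d\log L$. It differs from $((1-t)X+tY)/L$ by $O(\sqrt M/L)=o(1)$ in $L^2$. It therefore converges to $\rho_t$ in law and in second moment. Differential entropy is upper semicontinuous under this convergence. The result follows on dividing the inequality of Theorem 1.5 by $L$. ∎

### 6.2. Optimality and the role of ordering

**Proposition 6.2.**

*(a) If $N>0$ and $e^{H(f_t)/N}$ is concave for all ordered pairs on $\mathbb Z^d$, then $N\ge d$.*

*(b) There is an unordered pair on $\mathbb Z^d$ for which $e^{H(f_t)/d}$ is not concave.*

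*Proof.* (a) Take $\mu_0=\delta_0$ and $\mu_1$ uniform on $\{0,\dots,L\}^d$. At time $1/L$, each coordinate is nonnegative with mean at most $1$, so $H(f_{1/L})\le d\log4$. Concavity then gives $4^{d/N}\ge(L+1)^{d/N}/L$ for all $L$, which forces $N\ge d$.

(b) By Lemma 3.1, a product of geodesics is a geodesic, so it suffices to treat $d=1$. Take $V=\{-L,\dots,L\}$ and $\varphi(z)=|z|$, so that all arrows point away from $0$.

We first check that any positive mass function $f$ on $V$ and any positive flux $g$ arise at the midpoint of a geodesic, up to a change of time scale. Set $P(0)=1$ and $Q(0)=f(0)$. Working outwards along each arrow $x\to y$, set
$$Q(y)=g(x,y)/P(x),\qquad P(y)=f(y)/Q(y).$$
Solve (5) on $V$ from these data at time $0$. The solutions remain positive on some interval $[-\theta,\theta]$. The coupling
$$P_{-\theta}(x)\,(2\theta)^{\varphi(y)-\varphi(x)}K(x,y)\,Q_\theta(y)\,\mathbf 1\{(x,y)\text{ is tight}\}$$
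has the form (4), and its geodesic at time $t$ is $PQ$ evaluated at time $(2t-1)\theta$.

For $d=1$ we have $-H''=I_{11}$. By homogeneity, it is therefore enough to find positive $f$ and $g$, not necessarily normalized, with
$$mI<R^2,\qquad\text{where}\quad m=\sum f,\quad I=\sum fE,\quad R=\sum f\operatorname{div}_1w.$$
For small $a,\varepsilon>0$, set
$$f(0)=e^{2a},\qquad f(\pm k)=e^{-2\varepsilon(k-1)}\quad(1\le k\le L).$$
Choose $g$ so that $w=k+\frac12$ on the arrow from $\pm k$ to $\pm(k+1)$. Then $\operatorname{div}_1w=1$ except at $\pm L$. As $L\to\infty$ the contributions of these two points vanish, so
$$mI-R^2\longrightarrow m\sum_{z\in\mathbb Z}f(z)\bigl(E(z)-1\bigr).$$
We evaluate the last sum using Lemma 4.2.

- For $|z|\ge2$ we have $\sigma=0$ and $E(z)=\omega(\varepsilon)^{-2}=1+O(\varepsilon^2)$. These points contribute $O(\varepsilon)$ in total.
- At $z=\pm1$, in the limit $\varepsilon\to0$, we have $\xi=3/2$, $\xi'=1/(2\omega(a))$ and $\sigma=-a$. Hence $E(\pm1)=1+O(a^2)$.
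- At the turning point $0$ we have $\xi=\xi'=1/(2\omega(a))$ and $\sigma=2a$. Hence
$$E(0)=\frac{1+e^{-2a}}{2\omega(a)^2}=1-a+O(a^2).$$

As $\varepsilon\to0$, the sum therefore tends to $-a+O(a^2)$. Choosing $a$ small, then $\varepsilon$ small, then $L$ large gives $mI<R^2$. ∎

## Appendix: Technical results on the function $u/\sinh u$

**Lemma A.1.** *For all real $\xi,\xi',u,u'$, and either choice of sign,*
$$\bigl(\xi\omega(u)\pm\xi'\omega(u')\bigr)^2\le\xi^2+\xi'^2\pm2\xi\xi'\omega(u+u').$$

*Proof.* The even function $\omega$ is the characteristic function of a logistic random variable $\Lambda$, with density $\frac\pi4\operatorname{sech}^2(\pi x/2)$. Put
$$\zeta=\xi e^{\mathrm iu\Lambda}\pm\xi'e^{-\mathrm iu'\Lambda}.$$
The left side of the inequality is $|\mathbb E\zeta|^2$ and the right side is $\mathbb E|\zeta|^2$. ∎

**Lemma A.2.** *For all real $\sigma$,*
$$(1+\sigma)e^{-\sigma}\le\omega(\sigma)\le\tfrac12+\tfrac32e^{-\sigma}.$$

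*Proof.* The lower bound is an equality at $\sigma=0$. For $\sigma\ne0$ it follows from the identity
$$\omega(\sigma)-(1+\sigma)e^{-\sigma}=e^{-\sigma}(\sigma\coth\sigma-1)\ge0.$$
The upper bound is clear for $\sigma\le\log3$, since $\omega\le1$. For $\sigma>\log3$,
$$\omega(\sigma)=\frac{2\sigma e^{-\sigma}}{1-e^{-2\sigma}}\le\tfrac94\sigma e^{-\sigma}.$$
The function $(\frac94\sigma-\frac32)e^{-\sigma}$ is largest at $\sigma=5/3$, where it equals $\frac94e^{-5/3}<\frac12$. ∎
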